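\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Morita Classification of Cherednik Algebras by Specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Berest--Etingof--Ginzburg classification,
up to isomorphism and up to Morita equivalence, of the rational Cherednik
algebras of $S_n$ and their spherical subalgebras at a transcendental
parameter. The proof uses no $K$-theory. It specializes an equivalence to
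rational parameters and reads the answer off the set where the algebras
fail to be simple.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main results of
\cite{BEG2}. We begin with the definitions and with the known facts that
we take for granted.

Let $W=S_n$, $n\ge 2$, act on $\h=\C^n/\C(1,\dots,1)$. For $c\in\C$, the
\emph{rational Cherednik algebra} $H_c$ is the quotient of
$T(\h\oplus\h^*)\# W$ by the relations
\begin{equation}\label{rel}
[x,x']=[y,y']=0,\qquad
[y,x]=\langle y,x\rangle-c\sum_{\alpha>0}
\langle y,\alpha\rangle\langle\alpha^\vee,x\rangle\,s_\alpha ,
\end{equation}
for $x,x'\in\h^*$ and $y,y'\in\h$. Here $\alpha$ runs over the positive
roots, and $\alpha^\vee$ and $s_\alpha$ are the corresponding coroots and
reflections. The \emph{spherical algebra} is $B_c=\e H_c\e$, where
$\e=\frac1{n!}\sum_{w\in W}w$. Give $W$ degree $0$ and $\h\oplus\h^*$
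degree $1$. The Poincar\'e--Birkhoff--Witt (PBW) theorem
\cite[Theorem~1.3]{EG} says that $\gr H_c=\C[\h\oplus\h^*]\# W$; hence
$\gr B_c=\C[\h\oplus\h^*]^W$. The algebra $H_c$ acts on $\C[\h]$, with
$\h^*$ acting by multiplication and $\h$ by Dunkl operators.

Call $c$ \emph{singular} if it belongs to the set
$$
\Sigma=\{\,k/d \ :\ k,d\in\Z,\ 2\le d\le n\,\}\setminus\Z .
$$
These are the values for which the Hecke algebra of $W$ at $e^{2\pi ic}$
is not semisimple \cite{DJ}. Like \cite{BEG2}, we start from the following
earlier results. All isomorphisms and Morita equivalences of $\C$-algebras
are understood to be $\C$-linear.

\begin{theorem}\label{known}
$(a)$ {\rm(\cite[Theorem~3.1, Corollary~4.2]{BEG})} For $c\notin\Sigma$,
the algebras $H_c$ and $B_c$ are simple and Morita equivalent.

$(b)$ {\rm(\cite[Proposition~4.9]{EG}, \cite[\S4.3]{BEG1})} For every $c$,
one has $H_c\cong H_{-c}$ and $B_c\cong B_{-1-c}$.
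\end{theorem}

Here are the two theorems to be proved. They are due to Berest, Etingof
and Ginzburg \cite[Theorems~2 and~3]{BEG2}.

\begin{theorem}\label{TH}
Let $c\in\C\setminus\Qb$ and $c'\in\C$. Then

$(a)$ $H_c\cong H_{c'}$ if and only if $c'=\pm c$;

$(b)$ $H_c$ is Morita equivalent to $H_{c'}$ if and only if
$c'\in\pm c+\Z$.
\end{theorem}

\begin{theorem}\label{TB}
Let $c\in\C\setminus\Qb$ and $c'\in\C$. Then

$(a)$ $B_c\cong B_{c'}$ if and only if $c'=c$ or $c'=-1-c$;

$(b)$ $B_c$ is Morita equivalent to $B_{c'}$ if and only if
$c'\in\pm c+\Z$.
\end{theorem}

The `if' statements follow at once from Theorem~\ref{known}. Indeed,
writing $\sim$ for Morita equivalence, we have for every $c\notin\Sigma$
$$
H_c\sim B_c\cong B_{-1-c}\sim H_{-1-c}\cong H_{c+1}.
$$

For the `only if' statements, we do not look for invariants of the generic
algebra. An equivalence involves only finitely many complex numbers, so,
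$c$ being transcendental, it persists along an algebraic curve through
$(c,c')$ (Section~2). Simplicity is a Morita invariant, so this curve
matches singular values with singular values. As $\Sigma$ has bounded
denominators, the curve is a line. As the longest gaps in $\Sigma$ are
those centered at the integers, the line is $c'=\pm c+k$ with $k\in\Z$
(Section~3). In the case of an isomorphism, the growth of
finite-dimensional modules then determines $k$ (Section~4). The two
families of algebras are treated together.

All that we need to know about singular values is the following fact.

\begin{theorem}\label{sub}
If $c\in\Sigma$ and $c>0$, then the $H_c$-module $\C[\h]$ has a nonzero
proper submodule $I$. If $c$ has denominator $n$ in lowest terms, then $I$
can be chosen of finite codimension.
\end{theorem}

\noindent
This is known (see \cite{DJO} and \cite[Theorem~1.2]{BEG1}), but we include
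an elementary proof in the Appendix. Thus the only results on Cherednik
algebras that we quote in proving Theorems~\ref{TH} and~\ref{TB} are the PBW
theorem, the Dunkl representation and Theorem~\ref{known}, all of which are
quoted in \cite{BEG2} as well.

Let us compare this with earlier work. For $n=2$ the classification is due
to Dixmier \cite{Di}, Stafford \cite{S} and Hodges \cite{H}. The proof in
\cite{BEG2} follows Hodges in using Hattori--Stallings traces. It requires
Quillen's theorem on $K_0$ of filtered rings, a formula for traces in terms
of content polynomials, the nonvanishing of the trace of $1$, an analysis
of ranks of Morita bimodules, and a divisibility property of Schur
functions. None of these is needed here. Nor is the finiteness theorem for
Poisson homology that is proved in \cite{BEG2} as a tool, and we do not
reprove it. Specialization already plays a part in \cite[Lemma~1]{BEG2},
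where finite-dimensional modules at $c\in 1/n+\Z_{\ge0}$ show that the
generic trace of $1$ is nonzero. Tikaradze \cite{T} studies Morita
equivalences of symplectic reflection algebras by defining them over a
finitely generated ring, as we do; he then reduces modulo $p$ and examines
the action on $K_0$. We have not seen the argument of Sections~3 and~4
applied to this problem before.

\section{Specialization}

From now on, $A_a$ ($a\in\C$) denotes either the family $H_a$ or the family
$B_a$. In the first case we put $\varepsilon=1$ and $\bar a=-a$; in the
second, $\varepsilon=\e$ and $\bar a=-1-a$. Thus
$A_a=\varepsilon H_a\varepsilon$ and $A_a\cong A_{\bar a}$. We first record
what happens at special values of $a$.

\begin{lemma}\label{special}
$(a)$ If $a\in\Sigma$ and $|a|>1$, then $A_a$ is not simple.

$(b)$ If $a\in 1/n+\Z_{\ge0}$, then $A_a$ has a nonzero finite-dimensional
module.

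$(c)$ There is a constant $N$, independent of $a$, such that every nonzero
finite-dimensional $A_a$-module has dimension at least $|a|/N$.
\end{lemma}

\begin{proof}
Let $a\in\Sigma$ be positive, and take $I$ as in Theorem~\ref{sub}. The
$A_a$-module $\varepsilon(\C[\h]/I)$ is nonzero, since it contains the class
of $1$. This gives $(b)$. If $0\ne p\in I$, then $q=\prod_{w\in W}w(p)$ is a
nonzero invariant in the ideal $I$, and $q\varepsilon$ is a nonzero element
of $A_a$ that kills this module. So $A_a$ is not simple. If $a\in\Sigma$ and
$a<-1$, the same applies to $\bar a$. This gives $(a)$.

For $(c)$, let $M\ne0$ be a finite-dimensional $H_a$-module. Sum the last
relation in \eqref{rel} over a pair of dual bases and take the trace on $M$:
\begin{equation}\label{trace}
\dim\h\cdot\dim M=2a\sum_{\alpha>0}\tr_M(s_\alpha).
\end{equation}
The sum is an integer, necessarily nonzero, so $\dim M\ge 2|a|/\dim\h$.
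Next, suppose that $r$ homogeneous elements generate
$\gr(H_a\e)=\C[\h\oplus\h^*]$ as a module over $\C[\h\oplus\h^*]^W$. Their
lifts generate $H_a\e$ as a right $B_a$-module. If $E\ne0$ is a
finite-dimensional $B_a$-module, then $M=H_a\e\otimes_{B_a}E$ satisfies
$\e M=E\neq0$ and $\dim M\le r\dim E$. Hence
$\dim E\ge 2|a|/(r\dim\h)$.
\end{proof}

The next lemma is a standard piece of ring theory. Recall that algebras
$\Lambda,\Lambda'$ over a commutative ring $R$ are $R$-linearly Morita
equivalent if and only if $\Lambda'\cong p\Mat_m(\Lambda)p$ as
$R$-algebras, for some $m$ and some idempotent $p$ generating the unit ideal
of $\Mat_m(\Lambda)$. This condition is preserved by any base change.

\begin{lemma}\label{spread}
Let $R_0\subset\C$ be a finitely generated $\Qb$-algebra, and let
$\Lambda,\Lambda'$ be finitely generated $R_0$-algebras, flat over $R_0$.
Write $\Lambda_R=R\otimes_{R_0}\Lambda$. If $\Lambda_\C$ and $\Lambda'_\C$
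are isomorphic (resp., Morita equivalent), then so are $\Lambda_R$ and
$\Lambda'_R$, $R$-linearly, for some finitely generated $\Qb$-algebra $R$
with $R_0\subseteq R\subset\C$.
\end{lemma}

\begin{proof}
By flatness, $\Lambda_\C$ is the directed union of the subrings $\Lambda_R$,
and likewise for $\Lambda'$. Given an isomorphism
$\varphi:\Lambda_\C\to\Lambda'_\C$, take $R$ so large that $\varphi$ sends
the generators of $\Lambda$ into $\Lambda'_R$ and $\varphi^{-1}$ sends those
of $\Lambda'$ into $\Lambda_R$. Then $\varphi(\Lambda_R)=\Lambda'_R$.

In the Morita case, $\Lambda'_\C\cong p\,\Gamma_\C\,p$, where
$\Gamma=\Mat_m(\Lambda)$, $p^2=p$ and $1=\sum_{i=1}^r u_ipv_i$. After
enlarging $R_0$, we may assume that $p,u_i,v_i\in\Gamma$. The algebra
$p\Gamma p$ is flat, being a direct summand of $\Gamma$. It is also
finitely generated (cf.\ \cite{MS}). To see this, put $u_0=v_0=1$, and
insert $\sum_{i=1}^r u_ipv_i$ between consecutive letters of a word in the
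generators $\xi$ of $\Gamma$. This shows that the elements $pv_i\xi u_jp$,
$0\le i,j\le r$, generate $p\Gamma p$. Now apply the first case to
$p\Gamma p$ and $\Lambda'$.
\end{proof}

\begin{proposition}\label{curve}
Let $c\notin\Qb$, and suppose that $A_c$ and $A_{c'}$ are isomorphic
(resp., Morita equivalent). Then there is an irreducible algebraic curve
$Z\subset\C^2$ through $(c,c')$ such that $A_a$ and $A_{a'}$ are isomorphic
(resp., Morita equivalent) for all but finitely many $(a,a')\in Z$.
\end{proposition}

\begin{proof}
The relations \eqref{rel}, with an indeterminate $t$ in place of $c$, define
an algebra $\mathbf H$ over $\Qb[t]$. The PBW monomials span it, and they
are independent, as one sees by sending $t$ to the transcendental number
$c$. Hence $\mathbf A=\varepsilon\mathbf H\varepsilon$ is flat over
$\Qb[t]$. It is finitely generated, because its associated graded algebra
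is.

Put $R_0=\Qb[c,c']$. Apply Lemma~\ref{spread} to the two $R_0$-algebras
obtained from $\mathbf A$ by $t\mapsto c$ and $t\mapsto c'$, and let $R$ be
the resulting ring. By base change, $A_{\sigma(c)}$ and $A_{\sigma(c')}$ are
isomorphic (resp., Morita equivalent) for every $\Qb$-algebra homomorphism
$\sigma:R\to\C$. These $\sigma$ are the points of the variety
$X=\Spec(\C\otimes_{\Qb}R)$, which is irreducible because $R$ is a domain
and $\Qb$ is algebraically closed. The morphism
$$
X\to\C^2,\qquad \sigma\mapsto(\sigma(c),\sigma(c')),
$$
sends the inclusion $R\subset\C$ to $(c,c')$, and it is not constant since
$c\notin\Qb$. By Chevalley's theorem, its image contains a dense open subset
$U$ of the closure $Y$ of the image. If $Y$ is a curve, take $Z=Y$.
Otherwise $Y=\C^2$, and we take for $Z$ any line through $(c,c')$ that
meets $U$.
\end{proof}

\section{Proof of Theorems~\ref{TH}$(b)$ and~\ref{TB}$(b)$}

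By a \emph{gap} we mean a connected component of $\R\setminus\Sigma$. The
gap containing an integer $j$ is $(j-\frac1n,\,j+\frac1n)$, of length $2/n$.
Every other gap has length at most $1/n$, because $\Sigma$ contains
$\frac1n\Z\setminus\Z$. So the integers are exactly the midpoints of the
longest gaps.

\begin{lemma}\label{line}
Let $Z\subset\C^2$ be an irreducible curve. Suppose that, for all but
finitely many $(a,a')\in Z$, the algebra $A_a$ is simple if and only if
$A_{a'}$ is. Then $Z$ is a line $a'=\pm a+k$ with $k\in\Z$.
\end{lemma}

\begin{proof}
The statement is symmetric in the two coordinates, so we may assume that
the projective closure of $Z$ has a point at infinity of the form
$[1:\mu:0]$. A branch of $Z$ at this point has a Puiseux parametrization
$1/a=s^m$, $a'/a=g(s)$, where $m\geq1$, $g$ is holomorphic near $0$, and
$g(0)=\mu$. Thus $Z$ contains the points $(a,f(a))$ for all large real $a$,
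where $f(a)=a\,g(a^{-1/m})$. As $a\to+\infty$, we have
$f'(a)=g(s)-s\,g'(s)/m\to\mu$, and therefore
\begin{equation}\label{diff}
f(a+1)-f(a)\longrightarrow\mu .
\end{equation}

Let $a_j=j+1/n$, where $j$ is a large integer. By Lemma~\ref{special}$(a)$,
$A_{a_j}$ is not simple. Hence neither is $A_{f(a_j)}$, and
Theorem~\ref{known}$(a)$ gives $f(a_j)\in\Sigma\subset\frac1{n!}\Z$. A
convergent sequence in $\frac1{n!}\Z$ is eventually constant, so
\eqref{diff} forces $f(a_{j+1})-f(a_j)=\mu$ for all large $j$. (Taking
differences in this way is a classical device, familiar from proofs of
Hilbert's irreducibility theorem.) Thus $Z$ has infinitely many points on a
line $a'=\mu a+k$ with rational coefficients. Being irreducible, $Z$ is this
line. Moreover $\mu\ne0$, since otherwise $A_k$ would be both simple and not
simple.

Theorem~\ref{known}$(a)$ and Lemma~\ref{special}$(a)$ now show that, for all
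large real $a$,
$$
a\in\Sigma\iff\mu a+k\in\Sigma .
$$
So $a\mapsto\mu a+k$ carries the gaps contained in one half-line bijectively
onto the gaps contained in another, multiplying lengths by $|\mu|$. Longest
gaps go to longest gaps, whence $|\mu|=1$. Their midpoints go to midpoints,
whence $k\in\Z$.
\end{proof}

Now let $c\notin\Qb$, and let $A_c$ be Morita equivalent to $A_{c'}$.
Simplicity is a Morita invariant, so Lemma~\ref{line} applies to the curve
$Z$ of Proposition~\ref{curve}. Since $(c,c')\in Z$, we get
$c'\in\pm c+\Z$. This proves part $(b)$ of both theorems.

\section{Proof of Theorems~\ref{TH}$(a)$ and~\ref{TB}$(a)$}

Let $c\notin\Qb$ and $A_c\cong A_{c'}$. Proposition~\ref{curve} provides a
curve $Z$ through $(c,c')$, all but finitely many of whose points give
isomorphic algebras. By Lemma~\ref{line}, its equation can be written as
$a'=a+k$ or as $a'=\overline{a+k}$, with $k\in\Z$. It suffices to show that
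$k=0$, for then $c'=c$ or $c'=\bar c$.

In either case $A_a\cong A_{a+k}$ for all but finitely many $a$, and hence
also $A_a\cong A_{a+|k|}$ for all but finitely many $a$. Choose
$a\in1/n+\Z_{\ge0}$ larger than all the real exceptions. Then
$$
A_a\cong A_{a+|k|}\cong A_{a+2|k|}\cong\cdots .
$$
By Lemma~\ref{special}$(b)$, $A_a$ has a module of some finite dimension
$D>0$, and so does every algebra in this chain. Lemma~\ref{special}$(c)$
gives $a+j|k|\le ND$ for all $j\ge0$. Therefore $k=0$, and
Theorems~\ref{TH} and~\ref{TB} are proved.

\section{Concluding Remarks}

The argument uses very little about $S_n$. Let $W$ be any irreducible Weyl
group, with degrees $d_1\le\dots\le d_\ell=h$, and let $H_c$ be defined by
\eqref{rel} with a constant multiplicity $c$. (In types $D$ and $E$ every
multiplicity is constant.) Let $\Sigma$ be the set of non-integers $c$ such
that $d_ic\in\Z$ for some $i$. The Hecke algebra is semisimple for
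$c\notin\Sigma$ \cite{GU}, so Theorem~\ref{known} holds by
\cite[Theorem~3.1, Corollary~4.2]{BEG} and \cite[\S4.3]{BEG1}. In place of
Theorem~\ref{sub} one can quote two results: $\C[\h]$ is reducible for
every positive $c\in\Sigma$ \cite{DJO}, and it has a nonzero
finite-dimensional quotient for $c\in1/h+\Z_{\ge0}$
\cite[Theorem~1.4]{BEG1}. Sections~2--4 then apply with $h$ in place of $n$.
Thus Theorems~\ref{TH} and~\ref{TB} hold for all irreducible Weyl groups at
constant transcendental multiplicity.

On the other hand, our method says nothing when $c$ and $c'$ are both
algebraic, since there is then no curve along which to move. In particular,
it does not recover the remark in \cite[\S6]{BEG2} that the trace argument
also covers algebraic $c$ of sufficiently high degree. For some rational
parameters, see \cite{T}.

\section{Appendix: Proof of Theorem~\ref{sub}}

The ingredients of this proof are not new. The polynomials $f_l$ below are
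Dunkl's \cite{Du}, their common zeros were found by Chmutova and Etingof
\cite{CE}, and submodules attached to parabolic subgroups appear in
\cite{F} and \cite{ES}.

Identify $\C[\h]$ with the algebra of translation-invariant polynomials in
$x_1,\dots,x_n$. The image in $\h$ of the $i$-th basis vector of $\C^n$ acts
by the Dunkl operator
$$
D_i=\partial_i-c\sum_{j\ne i}\Delta_{ij},\qquad
\Delta_{ij}=\frac1{x_i-x_j}\,(1-s_{ij}).
$$
Write $c=k/d$ in lowest terms, so that $k\ge1$ and $2\le d\le n$. Let $D_i'$
be obtained from $D_i$ by dropping the terms $\Delta_{ij}$ with
$\max(i,j)>d$. Consider the Laurent series in $z^{-1}$
$$
g(z)=\prod_{l=1}^d(z-x_l)^c:=z^k\prod_{l=1}^d(1-x_l/z)^c ,
$$
and let $g_+(z)$ be its polynomial part. Writing $\Res$ for the coefficient
of $z^{-1}$, put
$$
f_l=\Res\frac{g(z)}{z-x_l}=g_+(x_l),\qquad l=1,\dots,d.
$$
These polynomials in $x_1,\dots,x_d$ are homogeneous of degree $k$, and
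$S_d$ permutes them.

\begin{lemma}\label{sing}
$(a)$ $D'_if_l=0$ for all $i$ and $l$.

$(b)$ If $f_1,\dots,f_d$ all vanish at a point, then $x_1=\dots=x_d$ at
that point.
\end{lemma}

\begin{proof}
$(a)$ The case $i>d$ is clear. If $i\le d$ and $i\ne l$, then
$$
\partial_i\,\frac{g}{z-x_l}=\frac{-c\,g}{(z-x_i)(z-x_l)}
=c\,\Delta_{il}\,\frac{g}{z-x_l},
$$
while the other $\Delta_{ij}$ occurring in $D_i'$ kill $g/(z-x_l)$. Hence
$D_i'f_l=0$. The case $i=l$ follows, because
$\sum_lf_l=c^{-1}\Res\,\partial_zg=0$.

$(b)$ Fix such a point. The operator
$L=\partial_z-c\sum_{l=1}^d(z-x_l)^{-1}$ kills $g$. Since $g_+$ vanishes at
each $x_l$, the series $Lg_+$ is a polynomial. But $Lg_+=L(g_+-g)$ involves
only negative powers of $z$, so $Lg_+=0$. As $g_+\neq0$, this says that
$\partial_zg_+/g_+=c\sum_l(z-x_l)^{-1}$. Comparing residues, we find that
$cm\in\Z$ whenever some value occurs exactly $m\geq1$ times among
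$x_1,\dots,x_d$. Since $c$ has denominator $d$, this forces $m=d$.
\end{proof}

We have $\sum_iD_i'=\sum_i\partial_i$, so part $(a)$ shows that
$f_l\in\C[\h]$. Let $J$ be the ideal of $\C[\h]$ generated by
$f_1,\dots,f_d$. It is proper since $k\geq1$, and nonzero by part $(b)$.
Hence $I=\bigcap_{w\in W}wJ$ is a nonzero proper $W$-stable ideal. If $d=n$,
then $I=J$ vanishes only at the origin of $\h$, and so has finite
codimension.

It remains to check that $D_iI\subseteq I$. Part $(a)$ and the Leibniz rule
$\Delta_{ij}(pf)=p\,\Delta_{ij}f+(\Delta_{ij}p)\,s_{ij}f$ show that
$D_i'J\subseteq J$. Now let $p\in I$ and $\max(i,j)>d$; say $j>d$. Then
$$
(x_i-x_j)\,\Delta_{ij}p=p-s_{ij}p\in J .
$$
The algebra $\C[\h]$ is a polynomial ring in $x_i-x_j$ over the subalgebra
of elements not involving $x_j$, and this subalgebra contains all the
$f_l$. So $x_i-x_j$ is not a zero divisor modulo $J$, and
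$\Delta_{ij}p\in J$. Therefore $D_iI\subseteq J$ for every $i$. Since
$wD_iw^{-1}=D_{w(i)}$ and $I$ is $W$-stable, we get $D_iI\subseteq wJ$ for
every $w\in W$, that is, $D_iI\subseteq I$. \qed

\end{document}
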